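\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Normal isotropy in groups of central type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every class in $H^2(G,\C^*)$, where $|G|=p^m$, has a normal isotropic subgroup of order about $p^{\sqrt{2m}}$.
We show that for non-degenerate classes there is a normal isotropic subgroup whose order is at least a fixed power of $|G|$,
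provided that $G$ has bounded nilpotency class or, more generally, that a prescribed term of its lower central series is abelian.

In the other direction, for every prime $p$ we construct $p$-groups of central type with no abelian subgroup of order $\sqrt{|G|}$.
These groups do not arise from bijective 1-cocycle data, whichever non-degenerate class is chosen.
We also attach to every non-degenerate class an anisotropic kernel, which is trivial exactly when a normal Lagrangian exists.
\end{abstract}

\maketitle

\section{Overview}

\subsection{}\label{linear}
Let $W$ be an $n$-dimensional vector space over $\F_p$. A single alternating form on $W$ vanishes on a subspace of dimension at least $n/2$.
For a $k$-dimensional space $B$ of alternating forms one can only count on a common isotropic subspace whose dimension has the order of $n/k$.
This is how Ol'shanskii \cite{O} produced groups of order $p^m$ and class two in which every abelian subgroup has order at most $p^{\sqrt{8m}}$.

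Suppose, however, that a group $T$ acts on $W$ and that some coset $\omega+B$ is a single $T$-orbit of forms.
Every member of $B$ is then a difference $t\omega-\omega$, and so it vanishes on the fixed space of $t$.
Its rank is therefore at most $2\dim[W,T]$. If $[W,T]$ is small, then $B$ is far from generic and has large isotropic subspaces.
Both of our quantitative results come from orbits of this kind. The first extends the rank estimate to groups.
The second rests on an orbit for which $B$ has no isotropic subspace of dimension $n/2$.

\subsection{}
All groups below are finite, except for $\C^*$. A class $[c]\in H^2(G,\C^*)$ is {\it non-degenerate} if the twisted group algebra $\C^cG$ is simple,
and $G$ is then said to be {\it of central type}. A subgroup is {\it isotropic} if $[c]$ restricts trivially to it,
and an isotropic subgroup of order $\sqrt{|G|}$ is a {\it Lagrangian}.
Normal isotropic subgroups of a non-degenerate class are abelian.

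Etingof and Gelaki \cite{EG} built a non-degenerate class on $A\rtimes Q$ out of any bijective 1-cocycle $Q\to\check A:=\Hom(A,\C^*)$.
The groups $Q$ carrying such a cocycle are the {\it involutive Yang-Baxter} (IYB) groups \cite{CJR}.
Ben David and Ginosar \cite{BG} extended the construction to non-split extensions, and in this form it yields precisely the
non-degenerate classes with a normal Lagrangian. See \cite{GS} for the role of normal Lagrangians in gradings of matrix algebras.

Ben David, Ginosar and Meir \cite{BGM} asked whether a normal Lagrangian always exists.
They proved that it does for $p$-groups of order less than $p^8$, and found a class over a metabelian group of order $p^{12}$, $p\ge5$, for which it does not.
Their general lower bound \cite[Proposition 3.2]{BGM} is an abelian normal isotropic subgroup of order about $p^{\sqrt{2m}}$ when $|G|=p^m$.
This bound holds for all classes, and in that generality Ol'shanskii's groups show that only the constant can be improved.
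For non-degenerate classes, three things remain to be decided.

\begin{question}\label{q}
Let $[c]\in H^2(G,\C^*)$ be non-degenerate.
\begin{enumerate}
\item If $G$ is nilpotent, is there a normal isotropic subgroup whose order is at least a fixed power of $|G|$?
\item If $G$ is nilpotent, does {\it some} non-degenerate class over $G$ have a normal Lagrangian? Does $G$ at least have an abelian subgroup of order $\sqrt{|G|}$?
\item What is the obstruction to a normal Lagrangian for $[c]$?
\end{enumerate}
\end{question}

\subsection{}
Write $\gamma_1(G)=G$ and $\gamma_{i+1}(G)=[\gamma_i(G),G]$. Our main result concerns the first part of the question.

\begin{theorem}\label{main}
Let $[c]\in H^2(G,\C^*)$ be a non-degenerate class over a nilpotent group, and suppose that $\gamma_s(G)$ is abelian.
Then $[c]$ admits a normal isotropic subgroup $I$ with
$$|I|\ge |G|^{1/e(s)},\qquad e(s)=\tfrac{2}{23}(24^s-1).$$
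\end{theorem}

The hypothesis holds for all groups of class less than $2s$, and the exponent does not depend on the primes involved.
For metabelian nilpotent groups of any class we get $|I|\ge|G|^{1/50}$.
For groups of order $p^m$ and class $o(\log m)$ we get $|I|\ge p^{m^{1-o(1)}}$, in place of $p^{\sqrt{2m}}$.
We do not know whether $e(s)$ can be replaced by an absolute constant, so Question \ref{q}(1) stays open in that uniform sense.

Theorem \ref{main} follows from a restriction on the abstract structure of groups of central type.

\begin{theorem}\label{commutator}
Let $G$ be a nilpotent group of central type. Then every normal subgroup $X\lhd G$ has a characteristic abelian subgroup of index at most $|[X,G]|^{24}$.
\end{theorem}

Extraspecial groups show that in arbitrary nilpotent groups this index is not bounded by any function of $|[X,G]|$.

\subsection{}
The second part of Question \ref{q} has a negative answer for every prime.

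\begin{theorem}\label{noabelian}
For every prime $p$ there exist $\delta>0$ and arbitrarily large $p$-groups $G$ of central type in which every abelian subgroup,
normal or not, has order at most $|G|^{1/2-\delta}$.
\end{theorem}

The example in \cite{BGM} rules out a normal Lagrangian for particular classes, over a group of order $p^{12}$ which has an abelian normal subgroup of order $p^{10}$.
In Theorem \ref{noabelian} the obstruction lies in the group itself: $G$ is not isomorphic to any group produced by \cite{EG} or \cite{BG},
and no Lagrangian of any non-degenerate class over $G$ is abelian.
The construction uses the regular affine groups without translations discovered by Heged\H{u}s \cite{H}.

\subsection{}
For the third part we drop nilpotency. Let $\{U_g\}_{g\in G}$ be the standard basis of $\C^cG$, and for $H\le G$ put
$$H^\perp:=\{g\in G\mid U_gU_h=U_hU_g\text{ for all }h\in H\}.$$
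If $[c]$ is non-degenerate then $|H||H^\perp|\le|G|$ (Lemma \ref{basic}). Unlike in linear algebra, the inequality may be strict.
We call $H$ {\it balanced} when equality holds.

\begin{theorem}\label{witt}
Let $[c]\in H^2(G,\C^*)$ be non-degenerate, and let $A$ be maximal among the balanced normal isotropic subgroups.
\begin{enumerate}
\item There is a bijective 1-cocycle $G/A^\perp\to\check A$, and $A^\perp/A$ is of central type.
\item The order of $A$ and the isomorphism type of $A^\perp/A$ do not depend on $A$.
\item The class $[c]$ admits a normal Lagrangian if and only if $A^\perp/A$ is trivial. In that case, a normal subgroup is contained in a
normal Lagrangian if and only if the smallest balanced subgroup containing it is isotropic.
\end{enumerate}
\end{theorem}

By analogy with the Witt decomposition, we call $A^\perp/A$ the {\it anisotropic kernel} of $[c]$.
By \cite[Proposition 1.10]{BGM}, enlarging a normal isotropic subgroup step by step can fail to reach a normal Lagrangian even when one exists.
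Theorem \ref{witt} says that this cannot happen if only balanced subgroups are used.
Its proof relies on the measuring argument of Chermak and Delgado \cite{CD}.

There is a parallel theory for symplectic Lie algebras, due to Baues and Cort\'es \cite{BC}.
They show that Lagrangian ideals exist in nilpotency class two and may fail to exist in class three.
They also study isotropic ideals whose orthogonal is an ideal, which correspond to our balanced normal isotropic subgroups,
and prove a uniqueness theorem for the result of iterated reduction by arbitrary isotropic ideals.

After the preliminary \S\ref{prelim}, we prove Theorems \ref{main} and \ref{commutator} in \S\ref{large},
Theorem \ref{witt} in \S\ref{detect}, and Theorem \ref{noabelian} in \S\ref{examples}.

\section{Orthogonality in twisted group algebras}\label{prelim}

Choose the cocycle $c$ to be normalized, with values in a finite subgroup $Z<\C^*$, and let $\lambda:Z\to\C^*$ be the inclusion.
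For $H\le G$ put
$$\wt H:=\{zU_h\mid z\in Z,\ h\in H\}.$$
Thus $\wt G$ is a central extension of $G$ by $Z$, and $\C^cG$-modules are the representations of $\wt G$ in which $Z$ acts via $\lambda$.
The subgroup $H$ is isotropic exactly when $\lambda$ extends to a linear character of $\wt H$.
The class $[c]$ is non-degenerate exactly when $\wt G$ has an irreducible character $\chi$ of degree $\sqrt{|G|}$ above $\lambda$.
In that case $\chi$ is the only irreducible character above $\lambda$. Hence the character induced from $\lambda$ is a multiple of $\chi$,
so $\chi$ vanishes off $Z$ and is faithful.

Conversely, suppose that a group $\Gamma$ has an irreducible character of degree $\sqrt{|\Gamma:D|}$, where $D$ is a central subgroup.
The corresponding projective representation shows that $\Gamma/D$ is of central type.

From here to the end of \S\ref{detect}, the class $[c]$ is non-degenerate. For part (2) of the next lemma compare \cite[Lemma 2.2]{BGM}.

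\begin{lemma}\label{basic}
\begin{enumerate}
\item $|H||H^\perp|\le|G|$ for every $H\le G$.
\item A normal subgroup $A\lhd G$ is isotropic if and only if $A\le A^\perp$.
In this case $G$ permutes the $|A|$ extensions of $\lambda$ to $\wt A$ transitively.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $\C^cG$ is the full endomorphism algebra of the space affording $\chi$.
The dimension of the centralizer of $\wt H$ in it is the inner product of $\chi|_{\wt H}$ with itself, namely $\chi(1)^2/|H|=|G:H|$.
This centralizer contains the linearly independent elements $U_g$, $g\in H^\perp$.

(2) The condition $A\le A^\perp$ says that $\wt A$ is abelian, and then $\lambda$ extends to $\wt A$.
Conversely, any extension of $\lambda$ to $\wt A$ is a constituent of $\chi|_{\wt A}$.
By Clifford's theorem all the constituents are conjugate to it, and hence linear. Since $\chi$ is faithful, $\wt A$ is abelian.
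\end{proof}

The next lemma replaces the remark in \S\ref{linear} that $t\omega-\omega$ vanishes on the fixed space of $t$.
It is important that $L$ need not be normal.

\begin{lemma}\label{mackey}
Let $L\le G$ be isotropic and let $\mu\in\Hom(L,\C^*)$. Then there exists $g\in G$ such that $\mu$ is trivial on $L\cap C_G(g)'$.
\end{lemma}

\begin{proof}
Let $\nu$ be an extension of $\lambda$ to $\wt L$, and regard $\mu$ as a character of $\wt L$.
Both $\nu$ and $\nu\mu$ induce to multiples of $\chi$, so the two induced characters are not orthogonal.
By Mackey's formula there is $g\in G$ such that
$$\nu(U_gxU_g^{-1})=\nu(x)\mu(x)\qquad\text{for all }x\in\wt L\cap U_g^{-1}\wt LU_g.$$
In particular, $\mu(x)=1$ whenever $x\in\wt L$ commutes with $U_g$.
The map $y\mapsto[U_y,U_g]$ is a homomorphism from $C_G(g)$ to the abelian group $Z$.
Hence $U_y$ commutes with $U_g$ for every $y\in C_G(g)'$.
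\end{proof}

\section{Large Isotropic Subgroups}\label{large}

\subsection{}
In this section $G$ is nilpotent. We first show that non-degeneracy bounds the degrees of the {\it ordinary} characters of normal subgroups.

\begin{proposition}\label{degree}
Let $X\lhd G$ and $K=[X,G]$. Then every ordinary irreducible character $\psi$ of $X$ satisfies $\psi(1)\le|K|^3$.
\end{proposition}

\begin{proof}
Consider quadruples $(S,L,\nu,\mu)$ with the following properties:
\begin{itemize}
\item $L\lhd S\le X$, $L\le K$ and $|X:S|\le|L|^2$;
\item $\nu$ is an $S$-invariant linear character of $\wt L$ extending $\lambda$;
\item $\mu$ is an $S$-invariant linear constituent of $\psi|_L$.
\end{itemize}
One such quadruple is $(X,1,\lambda,1)$. Choose one with $|L|$ maximal.

We claim that $L=S\cap K$. Otherwise $(S\cap K)/L$ is a nontrivial normal subgroup of the nilpotent group $S/L$,
and so it contains a central subgroup $L_1/L$ of some prime order $p$.
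Since $L_1/L$ is cyclic, each of the invariant characters $\nu$ and $\mu$ has exactly $p$ extensions, to $\wt L_1$ and to $L_1$ respectively,
and these are all the irreducible characters above it.
Choose an extension $\nu_1$ of $\nu$, and an extension $\mu_1$ of $\mu$ which occurs in $\psi|_{L_1}$.
The stabilizer $S_1$ of the pair $(\nu_1,\mu_1)$ in $S$ contains $L_1$ and has index at most $p^2$ in $S$.
Then $(S_1,L_1,\nu_1,\mu_1)$ contradicts the maximality of $|L|$, and the claim follows.

In particular $S'\le L$. The subgroup $L$ is isotropic because of $\nu$, so Lemma \ref{mackey} applies to $\mu$.
Let $g\in G$ be the element it provides, and put $Y=C_S(g)$. Then $Y'\le L\cap C_G(g)'$, and hence $\mu$ is trivial on $Y'$.
All $S$-conjugates of $g$ lie in $gK$, so
$$|X:Y|=|X:S||S:Y|\le|L|^2|K|\le|K|^3.$$

In a module affording $\psi$, the $\mu$-eigenspace of $L$ is nonzero and $S$-invariant.
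As $Y'$ acts trivially on this eigenspace, it contains a $Y$-invariant line.
Thus $\psi$ is a constituent of a character induced from a linear character of $Y$, and $\psi(1)\le|X:Y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{commutator}]
We use two classical results. By Isaacs and Passman \cite{IP} (see \cite[Theorem 12.26]{I1}), a nilpotent group whose irreducible characters
have degree at most $b$ has an abelian subgroup of index at most $b^4$.
By Chermak and Delgado \cite{CD} (see \cite[Theorem 1.41]{I2}), a group with an abelian subgroup of index $r$ has a characteristic abelian subgroup
of index at most $r^2$. By Proposition \ref{degree} we may apply them to $X$ with $b=|[X,G]|^3$.
\end{proof}

\subsection{}
It remains to pass from abelian subgroups to isotropic ones.

\begin{lemma}\label{half}
Every abelian normal subgroup $A\lhd G$ contains an isotropic subgroup $I\lhd G$ with $|A|\le|I|^2$.
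\end{lemma}

\begin{proof}
Let $I$ be maximal among the normal isotropic subgroups of $G$ contained in $A$. Then $A\cap I^\perp$ is normal in $G$ and contains $I$.
If it were larger than $I$, then by nilpotency it would contain a subgroup $I_1\lhd G$ with $I_1/I$ of prime order.
The group $\wt I_1$ would be cyclic modulo its central subgroup $\wt I$, and hence abelian, against the choice of $I$.
So $A\cap I^\perp=I$. Since $A$ is abelian, $a\mapsto[U_a,U_{(-)}]$ is a homomorphism $A\to\check I$, and its kernel is $A\cap I^\perp$.
Therefore $|A:I|\le|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I$ be a normal isotropic subgroup of maximal order. By Lemma \ref{half}, every abelian normal subgroup of $G$ has order at most $|I|^2$.
This applies to $\gamma_s(G)$, and to the subgroup of $\gamma_i(G)$ given by Theorem \ref{commutator}. Hence
$$|\gamma_s(G)|\le|I|^2,\qquad |\gamma_i(G)|\le|I|^2\,|\gamma_{i+1}(G)|^{24}\quad(1\le i<s).$$
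It follows that $|G|\le|I|^{2(1+24+\cdots+24^{s-1})}=|I|^{e(s)}$.
\end{proof}

\begin{remark}
Nilpotency cannot be omitted, even for metabelian groups. The alternating group $A_4$ has a projective representation of degree 2 which is irreducible
on its Klein subgroup. Take the tensor product of two of these with an irreducible projective representation of degree 3 of the quotient
$C_3\times C_3$ of $A_4\times A_4$. The result is irreducible of degree 12, so its class is non-degenerate.
The minimal normal subgroups of $(A_4\times A_4)^j$ are the Klein subgroups of the factors, and none of them is isotropic for the product class.
\end{remark}

\section{Detecting Normal Lagrangians}\label{detect}

In this section $G$ need not be nilpotent. The following lemma is the argument of \cite{CD}, applied to $\wt G$.

\begin{lemma}\label{lattice}
Let $H$ and $K$ be balanced. Then $H^\perp$, $H\cap K$ and $HK$ are balanced subgroups, $H^{\perp\perp}=H$, and $(H\cap K)^\perp=H^\perp K^\perp$.
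\end{lemma}

\begin{proof}
The assertions about $H^\perp$ follow from $H\le H^{\perp\perp}$ and Lemma \ref{basic}(1). Next,
$$|G|^2=|H||K||H^\perp||K^\perp|\le
\Big(|H\cap K|\,|\la H^\perp,K^\perp\ra|\Big)\Big(|\la H,K\ra|\,|H^\perp\cap K^\perp|\Big).$$
We have $\la H^\perp,K^\perp\ra\le(H\cap K)^\perp$ and $H^\perp\cap K^\perp=\la H,K\ra^\perp$, so each bracket is at most $|G|$ by Lemma \ref{basic}(1).
Thus equality holds throughout. This gives $\la H,K\ra=HK$ and $(H\cap K)^\perp=\la H^\perp,K^\perp\ra=H^\perp K^\perp$,
and shows that $HK$ and $H\cap K$ are balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{witt}]
(1) Let $\nu$ be an extension of $\lambda$ to $\wt A$. By Lemma \ref{basic}(2) its stabilizer in $G$ has index $|A|$.
The stabilizer contains the normal subgroup $A^\perp$, which has the same index, so the two coincide.
Hence $g\mapsto g(\nu)\nu^{-1}$ is a bijective 1-cocycle $G/A^\perp\to\check A$.
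The Clifford correspondent of $\chi$ above $\nu$ is an irreducible character of $\wt{A^\perp}$ of degree
$\sqrt{|G|}/|A|=\sqrt{|A^\perp:A|}$. As $\wt A$ is central in $\wt{A^\perp}$, the group $A^\perp/A$ is of central type.

(2) Let $A_1$ be another maximal choice. The subgroup $A(A_1\cap A^\perp)$ is normal, and it is balanced by Lemma \ref{lattice}.
Its preimage in $\wt G$ is a product of two commuting abelian groups, so it is also isotropic.
By maximality and by symmetry,
\begin{equation}\label{meet}
A_1\cap A^\perp\le A,\qquad A\cap A_1^\perp\le A_1.
\end{equation}
Taking orthogonals in the first inclusion gives $A^\perp\le A_1^\perp A$.
Put $D=A^\perp\cap A_1^\perp$. Then $A^\perp=DA$ by Dedekind's rule, and $D\cap A=A\cap A_1$ by \eqref{meet}. Thus
$$A^\perp/A\simeq D/(A\cap A_1),$$
and the right-hand side is symmetric in $A$ and $A_1$. Moreover, $|A|^2=|G|/|A^\perp:A|$.

(3) If $A=A^\perp$ then $A$ is a normal Lagrangian. Conversely, a normal Lagrangian $L$ satisfies $L=L^\perp$ by Lemma \ref{basic}.
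It is therefore one of the maximal choices, and by (2) every maximal choice is a normal Lagrangian.

Assume that this is the case, and let $I\lhd G$. The intersection $J$ of the balanced subgroups containing $I$ is balanced and normal.
If $I$ lies in a normal Lagrangian then so does $J$, and $J$ is isotropic.
If $J$ is isotropic then it lies in a maximal choice, which is a normal Lagrangian.
\end{proof}

\section{Examples}\label{examples}

In this section we prove Theorem \ref{noabelian}. We first construct an orbit of forms as in \S\ref{linear},
then show that it has no isotropic subspace of half the dimension, and finally turn it into a group of central type.

\subsection{}
Fix a prime $p$. Heged\H{u}s \cite{H} (see also \cite{PT}) proved that the affine group $\mathrm{AGL}_6(\F_p)$ has a regular subgroup $T$
which contains no nontrivial translation. In linear terms, $T$ is a group of order $p^6$ acting on a space
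$$\widehat B=\F_p\,\omega\oplus B,\qquad \dim_{\F_p}B=6,$$
which preserves $B$, acts faithfully on $B$, and permutes the coset $\omega+B$ regularly. Fix a basis $b_1,\ldots,b_6$ of $B$.

Let $q=p^f$ and $V=\F_q^4$. Let $\Lambda$ be the 6-dimensional $\F_q$-space of $\F_q$-bilinear alternating forms on $V$.
The Pfaffian $\Pf$ is a quadratic form on $\Lambda$. Choose an $\F_p$-linear map $\varphi:\widehat B\to\Lambda$ such that
\begin{enumerate}
\item[(a)] $\varphi(b_1),\ldots,\varphi(b_6)$ is an $\F_q$-basis of $\Lambda$;
\item[(b)] $\Pf(\varphi(\omega+b))\neq0$ for every $b\in B$;
\item[(c)] the 21 coefficients $a_{ij}$ of the quadratic form
$$P(x):=\Pf\Big(\sum_ix_i\varphi(b_i)\Big)=\sum_{i\le j}a_{ij}x_ix_j$$
are linearly independent over $\F_p$.
\end{enumerate}
These conditions ask for the non-vanishing of finitely many polynomials over $\F_p$ in the 42 coordinates of $\varphi$,
and the polynomials do not depend on $q$. None of them is zero. For (c) this holds because the $a_{ij}$ are nonzero and
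have distinct multidegrees in $\varphi(b_1),\ldots,\varphi(b_6)$.
So $\varphi$ exists for all large $f$. We take $f$ to be a prime different from $p$, and put $\Sigma=\Gal(\F_q/\F_p)$.

The group $T\times\Sigma$ acts on the quadratic forms on $B\otimes\F_q$, with $T$ acting on the variables and $\Sigma$ on the coefficients.
Write $P_{t,\sigma}(x)=(\sigma P)(t^{-1}x)$.

\begin{lemma}\label{distinct}
No two of the forms $P_{t,\sigma}$, $(t,\sigma)\in T\times\Sigma$, are proportional.
\end{lemma}

\begin{proof}
Otherwise an element of prime order in $T\times\Sigma$ fixes the line $\F_qP$. Since $f\ne p$, this element lies in $T$ or in $\Sigma$.
If it lies in $\Sigma$ then it generates $\Sigma$, so all the ratios $a_{ij}/a_{11}$ belong to $\F_p$, against (c).
If it is $t\in T$, then it multiplies $P$ by a $p$-th root of unity in $\F_q$, that is by 1.
Since $t$ is defined over $\F_p$, condition (c) forces it to fix every monomial $x_ix_j$.
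So $t$ sends each $x_i$ to $\pm x_i$. Being a $p$-element, it acts trivially on $B$, which contradicts faithfulness.
\end{proof}

\subsection{}
Let $W$ be the space of functions $T\to V$, with the action $(sw)(t)=w(s^{-1}t)$. Put $n=\dim_{\F_p}W=4fp^6$.
For $b\in\widehat B$ define an $\F_p$-valued alternating form on $W$ by
\begin{equation}\label{beta}
\beta_b(w,w')=\sum_{t\in T}\Tr_{\F_q/\F_p}\,\varphi(t^{-1}b)\big(w(t),w'(t)\big).
\end{equation}
Then $\beta_{sb}(sw,sw')=\beta_b(w,w')$ for all $s\in T$, and $\beta_\omega$ is non-degenerate by (b).

\begin{lemma}\label{aniso}
Let $X\subseteq W$ be an $\F_p$-subspace which is isotropic for every $\beta_b$, $b\in B$. Then $\dim X<n/2$.
\end{lemma}

\begin{proof}
Extend scalars from $\F_p$ to an algebraic closure $F$ of $\F_q$. Then
$$W_F=\bigoplus_{(t,\sigma)\in T\times\Sigma}V_{t,\sigma},$$
where the summands are 4-dimensional and mutually orthogonal for every $\beta_b$, $b\in B_F$.
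By (a), restriction identifies $B_F$ with the space of all alternating forms on $V_{t,\sigma}$.
The Pfaffian of the restriction of $\beta_b$ is $P_{t,\sigma}(b)$.

Choose $b_0\in B_F$ at which no $P_{t,\sigma}$ vanishes, and define operators $E_b$ on $W_F$ by
$$\beta_b(x,y)=\beta_{b_0}(E_bx,y),\qquad b\in B_F.$$
Each $V_{t,\sigma}$ is a module over the algebra $\mathcal E$ generated by the $E_b$, and this module is simple.
Indeed, for $0\ne v\in V_{t,\sigma}$ the vectors $E_bv$ fill the hyperplane of $V_{t,\sigma}$ which is $\beta_{b_0}$-orthogonal to $v$.
A nonzero submodule therefore contains two independent vectors, and with them two distinct hyperplanes.
The determinant of $E_b$ on $V_{t,\sigma}$ is $\big(P_{t,\sigma}(b)/P_{t,\sigma}(b_0)\big)^2$.
By Lemma \ref{distinct} these simple modules are pairwise non-isomorphic.
Consequently, every $\mathcal E$-submodule of $W_F$ is a sum of some of them.

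Suppose that $\dim X\ge n/2$. Then $X_F$ is its own orthogonal with respect to the non-degenerate form $\beta_{b_0}$.
As $\beta_{b_0}(E_bX_F,X_F)=\beta_b(X_F,X_F)=0$, the space $X_F$ is a nonzero $\mathcal E$-submodule.
So it contains some $V_{t,\sigma}$, on which $\beta_{b_0}$ does not vanish. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{noabelian}}
Let $R=\Hom(\widehat B,\F_p)$, with the dual action of $T$. Let $Z\subset R$ be the annihilator of $B$.
It has order $p$, and $T$ acts trivially on it.
Replacing each alternating matrix $\varphi(t^{-1}b)$ in \eqref{beta} by its upper triangular part,
we obtain a $T$-equivariant bilinear map $\eta:W\times W\to R$ with
$$\big(\eta(w,w')-\eta(w',w)\big)(b)=\beta_b(w,w'),\qquad b\in\widehat B.$$
Let $N$ be the set $W\times R$ with the product
$$(w,r)(w',r')=\big(w+w',\,r+r'+\eta(w,w')\big).$$
This is a group on which $T$ acts by automorphisms, and its commutators are given by the forms $\beta_b$. Put
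$$G:=(N\rtimes T)/Z,\qquad |G|=p^{n+12}.$$

We first check that $G$ is of central type. Let $\zeta\in\C^*$ have order $p$, and let $\nu(r)=\zeta^{r(\omega)}$ for $r\in R$.
Since $\beta_\omega$ is non-degenerate, $N$ has an irreducible character of degree $p^{n/2}$ above $\nu$.
The stabilizer of $\omega$ in $T$ is trivial, so the stabilizer of $\nu$ in $N\rtimes T$ is $N$.
By Clifford theory, that character induces to an irreducible character of $N\rtimes T$ of degree $p^{n/2+6}=\sqrt{|G|}$, as required.

Now let $A\le G$ be abelian, and let $X$ be the image of $A\cap(N/Z)$ in $W$.
Since $R/Z$ is dual to $B$, the subspace $X$ is isotropic for every $\beta_b$ with $b\in B$.
If $A\le N/Z$, then Lemma \ref{aniso} gives
$$|A|\le p^{6+\dim X}<p^{6+n/2}=\sqrt{|G|}.$$

Otherwise, the image of $A$ in $T$ contains an element $t$ of order $p$.
Then $X$ lies in the fixed space $W^t$, whose dimension is $n/p$. We claim that $\dim X\le3n/8$.
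This is clear for odd $p$. For $p=2$, use faithfulness to choose $b\in B$ with $b':=b+tb\neq0$.
The restriction of $\beta_b$ to $W^t$ is the orthogonal sum of the forms $\Tr\varphi(s^{-1}b')$ on $V$, one for each coset $\la t\ra s$.
By (a), each $\varphi(s^{-1}b')$ is nonzero, and so has rank at least 2 on $\F_q^4$.
Thus $\beta_b$ has rank at least $n/4$ on $W^t$, and $\dim X\le n/2-n/8$, as claimed. Since $n>48$,
$$|A|\le p^{12+3n/8}<p^{6+n/2}=\sqrt{|G|}.$$

Hence every abelian subgroup of $G$ has order at most $\sqrt{|G|}/p=|G|^{1/2-\delta}$, where $\delta=1/(n+12)$.
The direct powers $G^j$ are of central type, and an abelian subgroup of $G^j$ lies in the product of its projections.
So it has order at most $|G^j|^{1/2-\delta}$. \qed

\begin{thebibliography}{99}

\bibitem{BC} O. Baues and V. Cort\'es, {\it Symplectic Lie groups I--III}, arXiv:1307.1629.

\bibitem{BG} N. Ben David and Y. Ginosar, {\it On groups of central type, non-degenerate and bijective cohomology classes},
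Israel J. Math. {\bf 172} (2009), 317--335.

\bibitem{BGM} N. Ben David, Y. Ginosar and E. Meir, {\it Isotropy in group cohomology}, arXiv:1309.2438.

\bibitem{CJR} F. Ced\'o, E. Jespers and \'A. del R\'io, {\it Involutive Yang-Baxter groups},
Trans. Amer. Math. Soc. {\bf 362} (2010), 2541--2558.

\bibitem{CD} A. Chermak and A. Delgado, {\it A measuring argument for finite groups},
Proc. Amer. Math. Soc. {\bf 107} (1989), 907--914.

\bibitem{EG} P. Etingof and S. Gelaki, {\it A method of construction of finite-dimensional triangular semisimple Hopf algebras},
Math. Res. Lett. {\bf 5} (1998), 551--561.

\bibitem{GS} Y. Ginosar and O. Schnabel, {\it Quotient gradings and the intrinsic fundamental group}, arXiv:2209.02487.

\bibitem{H} P. Heged\H{u}s, {\it Regular subgroups of the affine group}, J. Algebra {\bf 225} (2000), 740--742.

\bibitem{I1} I. M. Isaacs, {\it Character theory of finite groups}, Academic Press, New York, 1976.

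\bibitem{I2} I. M. Isaacs, {\it Finite group theory}, Graduate Studies in Mathematics {\bf 92}, Amer. Math. Soc., Providence, 2008.

\bibitem{IP} I. M. Isaacs and D. S. Passman, {\it A characterization of groups in terms of the degrees of their characters},
Pacific J. Math. {\bf 15} (1965), 877--903.

\bibitem{O} A. Yu. Ol'shanskii, {\it The number of generators and orders of abelian subgroups of finite $p$-groups},
Math. Notes {\bf 23} (1978), 183--185.

\bibitem{PT} M. A. Pellegrini and M. C. Tamburini Bellani, {\it Regular subgroups of the affine group with no translations}, arXiv:1608.02492.

\end{thebibliography}

\end{document}
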